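\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The global rounding polytope of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A global rounding of real numbers on the vertices of a graph replaces each number by 0 or 1 so that the sum along every shortest path changes by less than 1. Asano, Katoh, Tamaki, and Tokuyama conjectured that on a connected graph with $n$ vertices there are at most $n+1$ global roundings and that they are affinely independent. We prove both statements and show that the roundings span a unimodular simplex. The proof rests on two-valued partial sums, as in Striker's description of the alternating sign matrix polytope. We also find the exact maximum number of roundings for every system of paths closed under taking subpaths, and we list all global roundings of a connected graph in $O(n^4)$ operations.
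\end{abstract}

\section{Introduction and background}
\label{sec:back}

Every sequence of real numbers can be rounded to integers so that each sum of consecutive terms changes by less than 1. Such roundings have been studied in discrepancy theory and in digital halftoning (see the survey~\cite{TOKUYAMA}). We study the same requirement when the sequence is replaced by a graph and its intervals by shortest paths. Throughout, $V$ is a set of $n\ge1$ elements, and $x(F)=\sum_{v\in F}x_v$ for $x\in\mathbb{R}^V$ and $F\subseteq V$.

\begin{definition}
\label{def:rounding}
Let $H$ be a family of subsets of $V$ and let $a\in[0,1]^V$. A \emph{global rounding} of $a$ with respect to $H$ is a vector $u$ such that
\begin{itemize}
\item $u\in\{0,1\}^V$,
\item $|u(F)-a(F)|<1$ for every $F\in H$.
\end{itemize}
For a graph $G$ on $V$ with positive edge lengths, $H_G$ denotes the family of vertex sets of all shortest paths, single vertices included. Global roundings \emph{on $G$} are taken with respect to $H_G$.
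\end{definition}

\begin{figure}[htbp]
\[
(1,0,1,0,0)\qquad(0,1,0,1,0)\qquad(0,0,1,0,1)
\]
\[
(1,0,0,1,0)\qquad(0,1,0,0,1)
\]
\caption{The global roundings of $(\frac25,\frac25,\frac25,\frac25,\frac25)$ on the 5-cycle with unit lengths}
\label{fig:five}
\end{figure}

Figure~\ref{fig:five} gives an example. Roundings need not exist: the vector $(\frac12,\frac12,\frac12)$ has none on a triangle with unit lengths.

\begin{definition}
The \emph{rounding polytope} $R_H(a)$ is the convex hull of the global roundings of $a$ with respect to $H$.
\end{definition}

When $G$ is a path, the following facts are known from the work of Sadakane, Takki-Chebihi, and Tokuyama~\cite{STT} (see also~\cite{AKTT1} and~\cite{DOERR}).
\begin{itemize}
\item Every vector has at most $n+1$ global roundings, and this bound is attained.
\item The rounding polytope is a simplex.
\item All global roundings can be listed in polynomial time.
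\end{itemize}
On a path, each rounding comes from adding a common constant to the partial sums of $a$ and rounding down. The triangle shows that this construction does not extend to all graphs. Nevertheless, Asano, Katoh, Tamaki, and Tokuyama proposed that the first two facts do extend.

\begin{conjecture}[\cite{AKTT1}]
\label{conj:main}
Let $G$ be a connected graph on $n$ vertices with positive edge lengths. Then every $a\in[0,1]^V$ has at most $n+1$ global roundings on $G$, and these roundings are affinely independent.
\end{conjecture}

They verified the bound for several classes, including trees, cycles, and unweighted meshes. Takki-Chebihi and Tokuyama proved it for outerplanar graphs and gave a polynomial-time listing algorithm for that class~\cite{TT}. Series-parallel graphs and some geometric set systems were treated in~\cite{AKTT2}, where the conjecture was also posed for abstract systems of paths. Jansson and Tokuyama~\cite{JT} studied the roundings of a constant vector slightly above $\frac12$ on an unweighted graph. They obtained the bound $n+1$ for bipartite graphs and the bound $m+1$ for nonbipartite graphs with $m$ edges. To our knowledge the general conjecture has remained open.

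We extend all three facts above to every connected graph. Section~\ref{sec:partial} derives the relations satisfied by the roundings. Section~\ref{sec:properties} proves Conjecture~\ref{conj:main} (Theorem~\ref{thm:simplex}) and finds the largest number of roundings for an arbitrary system of paths (Theorem~\ref{thm:count}). Section~\ref{sec:listing} gives the algorithm.

Partial sums also appear in Striker's treatment of the alternating sign matrix polytope~\cite{STRIKER}, a polytope introduced independently by Behrend and Knight~\cite{BK}. She works with partial sums in place of entries, and uses the fact that each partial sum of an alternating sign matrix takes only two values. We use two-valued sums along all shortest paths at once. The two algebraic tools that follow are standard: reducing monomials on a finite set, as in the polynomial proof of the Sauer--Shelah lemma~\cite{SMOLENSKY}, and solving polynomial equations by eigenvectors~\cite[Chapter~2]{CLO}.

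\section{The partial sum description of global roundings}
\label{sec:partial}

In~\cite{STRIKER}, each matrix entry is written as a difference of two neighboring partial sums, and a relation among four partial sums drives the proof of the inequality description. We also use a relation among four partial sums. Ours is quadratic, and it recovers the \emph{product} of the two entries at the ends of a path.

The only property of roundings that we need is the following one, which is also the notion used in~\cite{AKTT1} and~\cite{AKTT2}.

\begin{definition}
A set $B\subseteq\{0,1\}^V$ is \emph{compatible} with $H$ if $|u(F)-u'(F)|\le1$ for all $u,u'\in B$ and all $F\in H$.
\end{definition}

The global roundings of any $a$ form a compatible set, because they satisfy
\begin{equation}
\label{eq:floor}
u(F)\in\{\lfloor a(F)\rfloor,\ \lfloor a(F)\rfloor+1\}\qquad\text{for all }F\in H.
\end{equation}

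\begin{definition}
\label{def:linked}
Distinct elements $p,q\in V$ are \emph{linked} in $H$ if there is a set $S\subseteq V\setminus\{p,q\}$ such that each of the four sets
\begin{equation}
\label{eq:four}
S,\qquad S\cup\{p\},\qquad S\cup\{q\},\qquad S\cup\{p,q\}
\end{equation}
belongs to $H$ or has at most one element. A subset of $V$ is \emph{free} if it contains no linked pair.
\end{definition}

\begin{definition}
A \emph{path system} on $V$ is a collection of sequences of distinct elements, called paths, such that every nonempty block of consecutive terms of a path is again a path. We identify the system with the family of underlying sets of its paths.
\end{definition}

A subpath of a shortest path is a shortest path, so $H_G$ is a path system.

\begin{proposition}
\label{prop:linked}
In a path system, any two elements lying on a common path are linked. In particular, if $G$ is connected, then every pair of vertices is linked in $H_G$.
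\end{proposition}

\begin{proof}
Let $S$ consist of the terms strictly between $p$ and $q$ on the path. Each set in (\ref{eq:four}) is then empty or a block of consecutive terms.
\end{proof}

\begin{theorem}
\label{thm:product}
Let $B$ be compatible with $H$ and let $p,q$ be linked. Then there is an affine function $\ell_{pq}$ on $\mathbb{R}^V$, with integer coefficients, such that
\begin{equation}
\label{eq:product}
u_pu_q=\ell_{pq}(u)\qquad\text{for all }u\in B.
\end{equation}
\end{theorem}

\begin{proof}
Let $F$ be one of the sets in (\ref{eq:four}). As $u$ ranges over $B$, the integers $u(F)$ differ from one another by at most 1. This holds by compatibility if $F\in H$, and it is automatic if $|F|\le1$. So there is an integer $c_F\ge0$ with $u(F)\in\{c_F,c_F+1\}$ for all $u\in B$. Define
\[
\lambda_F(x)=c_F\,x(F)-\binom{c_F+1}{2}.
\]
The equation $\binom t2=ct-\binom{c+1}{2}$ holds at both $t=c$ and $t=c+1$. Hence
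\begin{equation}
\label{eq:twovalues}
\binom{u(F)}{2}=\lambda_F(u)\qquad\text{for all }u\in B.
\end{equation}
Next, expanding the binomial coefficients gives the identity
\begin{equation}
\label{eq:identity}
yz=\binom{s+y+z}{2}-\binom{s+y}{2}-\binom{s+z}{2}+\binom{s}{2}.
\end{equation}
Put $s=u(S)$, $y=u_p$, and $z=u_q$, and apply (\ref{eq:twovalues}) to each of the four terms. We obtain (\ref{eq:product}) with
\begin{equation}
\label{eq:ell}
\ell_{pq}=\lambda_{S\cup\{p,q\}}-\lambda_{S\cup\{p\}}-\lambda_{S\cup\{q\}}+\lambda_S.\qedhere
\end{equation}
\end{proof}

For example, in Figure~\ref{fig:five} the path $1,2,3$ has $c_{\{1,2,3\}}=1$, and its proper subpaths have $c_F=0$. The resulting relation is $u_1u_3=u_1+u_2+u_3-1$.

Each relation (\ref{eq:product}) comes from a single path. To combine them, we regard them as rules for lowering the degree of a polynomial. For $J\subseteq V$ write $u^J=\prod_{v\in J}u_v$, with $u^\emptyset=1$.

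\begin{theorem}
\label{thm:span}
Let $B$ be compatible with $H$. Then every function $B\to\mathbb{Z}$ is an integer linear combination of the monomials $u^I$ with $I$ free. Consequently $|B|$ is at most the number of free subsets of $V$.
\end{theorem}

\begin{proof}
Let $L$ be the group of functions on $B$ generated by the monomials $u^I$ with $I$ free. We show by induction on $|J|$ that $u^J\in L$ for every $J\subseteq V$. There is nothing to prove if $J$ is free. Otherwise $J$ contains a linked pair $p,q$. Put $J'=J\setminus\{p,q\}$. By Theorem~\ref{thm:product},
\[
u^J=\ell_{pq}(u)\,u^{J'}\qquad\text{on }B.
\]
Since $u_v^2=u_v$, the right side is an integer combination of $u^{J'}$ and the monomials $u^{J'\cup\{v\}}$ for $v\in V$. Each of these index sets has fewer elements than $J$, so $u^J\in L$.

The indicator function of a point $b\in B$ is
\[
\prod_{v:\,b_v=1}u_v\prod_{v:\,b_v=0}(1-u_v).
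\]
This is an integer combination of monomials $u^J$, so it lies in $L$. Thus $L=\mathbb{Z}^B$. A free abelian group of rank $|B|$ needs at least $|B|$ generators, which gives the last assertion.
\end{proof}

\section{Properties of the rounding polytope}
\label{sec:properties}

We now use Theorem~\ref{thm:span} to determine the shape of the rounding polytope and its largest possible number of vertices. Every rounding is a vertex, since it is a vertex of the cube $[0,1]^V$.

Recall that a simplex with vertices $b_0,\ldots,b_k\in\mathbb{Z}^V$ is \emph{unimodular} if the vectors $b_1-b_0,\ldots,b_k-b_0$ extend to a basis of $\mathbb{Z}^V$.

\begin{theorem}
\label{thm:simplex}
Suppose that every pair of elements of $V$ is linked in $H$. Then every nonempty compatible set is the vertex set of a unimodular simplex, and so has at most $n+1$ elements. In particular, Conjecture~\ref{conj:main} holds.
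\end{theorem}

\begin{proof}
Let $B=\{b_0,\ldots,b_k\}$ be compatible. The only free sets are the empty set and the singletons. By Theorem~\ref{thm:span}, there are therefore affine functions $f_0,\ldots,f_k$ with integer coefficients such that $f_i(b_j)$ equals 1 when $i=j$ and 0 otherwise.

The linear parts of $f_1,\ldots,f_k$ define a homomorphism $\mathbb{Z}^V\to\mathbb{Z}^k$ taking $b_j-b_0$ to the $j$th unit vector. Hence the vectors $b_j-b_0$, together with a basis of the kernel, form a basis of $\mathbb{Z}^V$. So $B$ is affinely independent and its convex hull is unimodular. The conjecture now follows from (\ref{eq:floor}) and Proposition~\ref{prop:linked}.
\end{proof}

The edge lengths played no part in this proof. It applies to any path system in which every two elements lie on a common path.

Following~\cite{JT}, call a red and blue coloring of the vertices of a graph \emph{semi-balanced} if, on every shortest path, the number of red vertices minus the number of blue vertices lies between $-1$ and 2. The next corollary removes the bipartite hypothesis from their bound of $n+1$.

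\begin{corollary}
A connected graph on $n$ vertices has at most $n+1$ semi-balanced colorings.
\end{corollary}

\begin{proof}
On a shortest path with $k$ vertices, the number $r$ of red vertices satisfies $k-1\le 2r\le k+2$. This leaves two consecutive values for $r$. So the indicator vectors of the red sets are compatible with $H_G$, and Theorem~\ref{thm:simplex} applies.
\end{proof}

If some pairs do not lie on a common path, the rounding polytope need not be a simplex. We can still find the maximum number of its vertices exactly.

\begin{theorem}
\label{thm:count}
Let $H$ be a path system on $V$. The maximum over $a\in[0,1]^V$ of the number of global roundings of $a$ equals the number of subsets of $V$ that meet every path in at most one element. It is attained when every coordinate of $a$ equals $\frac1{n+1}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:linked}, a free set meets every path at most once. So the upper bound follows from Theorem~\ref{thm:span}. For the stated vector $a$ we have $0<a(F)<1$ on every path $F$. Hence $u\in\{0,1\}^V$ is a global rounding exactly when $u(F)\le1$ for every path $F$.
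\end{proof}

Theorem~\ref{thm:count} gives the following values of the maximum.
\begin{itemize}
\item For a graph whose components have $n_1,\ldots,n_s$ vertices, it is $\prod_i(n_i+1)$. In particular, the bound $n+1$ is attained on every connected graph.
\item For the shortest directed paths of a digraph with positive arc lengths, it is the number of vertex sets in which no vertex can reach another.
\item For the intervals in the rows and columns of an $r\times s$ matrix, it is $\sum_k k!\binom rk\binom sk$, the number of placements of nonattacking rooks.
\end{itemize}

The last bound can be sharpened when the row and column sums are integers, as they are in the alternating sign matrix polytope. For this we need a theorem of Rhoades~\cite{RHOADES}. Let $I_m$ be the ideal of $\mathbb{Q}[x_{ij}:1\le i,j\le m]$ generated by the row sums, the column sums, and all products of two variables, possibly equal, from one row or one column. His theorem gives
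\begin{equation}
\label{eq:rhoades}
\dim_{\mathbb{Q}}\mathbb{Q}[x_{ij}]/I_m=m!.
\end{equation}

\begin{theorem}
Let $X$ be a real $m\times m$ matrix with integer row and column sums. Then at most $m!$ integer matrices differ from $X$ by less than 1 in the sum over every interval of a row or column. Equality holds when all entries of $X$ equal $\frac1m$.
\end{theorem}

\begin{proof}
After subtracting integer parts, we may assume that the entries of $X$ lie in $[0,1)$. Single entries are intervals, so the matrices in question form the set $B$ of global roundings of $X$. All of them have the same row and column sums as $X$.

Each listed generator of $I_m$ is homogeneous and agrees on $B$ with a polynomial of smaller degree. Indeed, the row and column sums are constant on $B$, the squares satisfy $x_{ij}^2=x_{ij}$, and the other products are covered by Theorem~\ref{thm:product}.

By (\ref{eq:rhoades}), we may choose homogeneous polynomials $h_1,\ldots,h_{m!}$ representing a basis of the quotient. A homogeneous polynomial of degree $d$ is a combination of the $h_i$ plus a sum of multiples of generators, each multiple being of degree $d$. On $B$ it therefore equals a combination of the $h_i$ plus a polynomial of degree less than $d$. By induction on $d$, the $h_i$ span all polynomial functions on $B$. Every function $B\to\mathbb{Q}$ is polynomial, so $|B|\le m!$.

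When all entries of $X$ equal $\frac1m$, the matrices counted are exactly the permutation matrices.
\end{proof}

Pairs can also be linked for geometric reasons. Some geometric families were already handled in~\cite{AKTT2}; Theorem~\ref{thm:simplex} treats the following two in every dimension by one argument.

\begin{corollary}
Let $V$ be a set of $n$ points in $\mathbb{R}^d$. Suppose that either
\begin{itemize}
\item $H$ consists of the intersections of $V$ with open balls, or
\item $d\ge2$, no three points of $V$ are collinear, and $H$ consists of the intersections of $V$ with open half-spaces.
\end{itemize}
Then every nonempty rounding polytope $R_H(a)$ is a unimodular simplex.
\end{corollary}

\begin{proof}
Fix distinct $p,q\in V$. We first find a function $f$, defining a sphere or a hyperplane, whose only zeros in $V$ are $p$ and $q$.

In the first case, take $f(x)=|x-z|^2-|p-z|^2$. Here $z$ lies on the perpendicular bisector of $p,q$ and on none of the bisectors of $p,v$ for $v\in V\setminus\{p,q\}$. Such a point exists because these hyperplanes are distinct. In the second case, take $f(x)=\langle w,x-p\rangle$, where $w\ne0$ is orthogonal to $q-p$ and to none of the vectors $v-p$ for $v\in V\setminus\{p,q\}$. Such a vector exists because no three points are collinear.

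Let $S=\{v\in V:f(v)<0\}$. Adding a small affine function to $f$ can give it any prescribed signs at $p$ and $q$ without changing its signs at the other points. The region where the new function is negative is still an open ball or an open half-space, respectively. So all four sets in (\ref{eq:four}) belong to $H$, and Theorem~\ref{thm:simplex} applies.
\end{proof}

The strict inequality in Definition~\ref{def:rounding} cannot be relaxed. On a path with $2k$ vertices, let all coordinates of $a$ equal $\frac12$. Each of the $2^k$ words made of the blocks $01$ and $10$ has error at most 1 on every interval. These words have error at most $\frac12$ on every initial interval, so it is also not enough to constrain the paths from a single starting vertex.

\section{Listing the vertices of the rounding polytope}
\label{sec:listing}

For paths and outerplanar graphs, the roundings are listed by building them up along the structure of the graph~\cite{STT,TT}. For a general graph we use the relations of Theorem~\ref{thm:product}, which turn the search into linear algebra over the field $\mathbb{F}_2$. We count arithmetic operations and comparisons on the input numbers at unit cost.

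Let $G$ be a connected graph on $V=\{1,\ldots,n\}$ and let $a\in[0,1]^V$. Compute all distances and one shortest path for each pair $p\ne q$. By (\ref{eq:floor}), we may take $c_F=\lfloor a(F)\rfloor$ in the proof of Theorem~\ref{thm:product}. Thus (\ref{eq:ell}) determines $\ell_{pq}$ before any rounding is known. Put $\ell_{pp}(x)=x_p$. All of this takes $O(n^3)$ operations.

For each $p$, form a matrix $M_p$ over $\mathbb{F}_2$ with rows and columns indexed by $0,1,\ldots,n$. Row 0 holds the coefficients of $x_p$, and row $q$ holds the coefficients of $\ell_{pq}$. Constant terms go in column 0, and all entries are reduced modulo 2. If $u$ is a global rounding and $\hat u=(1,u_1,\ldots,u_n)^T$, then (\ref{eq:product}) gives
\begin{equation}
\label{eq:eigen}
M_p\hat u=u_p\hat u\qquad\text{for }p=1,\ldots,n.
\end{equation}
So every rounding is the list of eigenvalues of a common eigenvector of the $M_p$.

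For a binary word $\sigma=\sigma_1\cdots\sigma_k$ with $0\le k\le n$, define
\[
W_\sigma=\{w\in\mathbb{F}_2^{\,n+1}:M_pw=\sigma_pw\text{ for }p=1,\ldots,k\}.
\]
When $k<n$, the spaces $W_{\sigma0}$ and $W_{\sigma1}$ lie in $W_\sigma$ and meet only in 0. By induction on $k$,
\begin{equation}
\label{eq:dims}
\sum_{\sigma\in\{0,1\}^k}\dim W_\sigma\le n+1.
\end{equation}

We compute bases of the nonzero spaces $W_\sigma$ for $k=0,1,\ldots,n$ in turn, discarding a word as soon as its space is zero. Given a basis of a space $W_\sigma$ of dimension $d$, Gaussian elimination finds bases of $W_{\sigma0}$ and $W_{\sigma1}$ in $O(n^2d)$ operations. By (\ref{eq:dims}), each value of $k$ costs $O(n^3)$ operations, and at most $n+1$ words of length $n$ survive. Every global rounding $u$ survives, because (\ref{eq:eigen}) puts the nonzero vector $\hat u$ in $W_\sigma$ for each initial segment $\sigma$ of $u$.

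It remains to test each surviving word $u$ against all shortest paths, of which there may be exponentially many. Fix a vertex $s$. Direct an edge from $v$ to $w$ if its length equals $\operatorname{dist}(s,w)-\operatorname{dist}(s,v)$, and discard the edges that receive no direction. The resulting digraph is acyclic, and its directed paths from $s$ are exactly the shortest paths from $s$. Scanning the vertices by increasing distance from $s$, we find the largest and smallest value of $u(F)-a(F)$ over these paths in $O(n^2)$ operations. Doing this for all $s$ and all surviving words costs $O(n^4)$ operations. We have proved the following.

\begin{theorem}
\label{thm:algorithm}
Given a connected graph on $n$ vertices with positive edge lengths and a vector $a\in[0,1]^V$, one can list all global roundings of $a$, or determine that there are none, in $O(n^4)$ operations.
\end{theorem}

Striker's decomposition~\cite{STRIKER} writes each point of the alternating sign matrix polytope as an average of alternating sign matrices. The corresponding question here is whether $a$ is an average of its own global roundings.

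\begin{corollary}
On a connected graph, there is at most one probability distribution on the global roundings of $a$ with mean $a$. For rational input, one can decide in polynomial time whether it exists, and compute it if it does.
\end{corollary}

\begin{proof}
List the roundings $b_0,\ldots,b_k$ by Theorem~\ref{thm:algorithm}; if there are none, there is no distribution. They are affinely independent by Theorem~\ref{thm:simplex}, so the linear system
\[
\sum_i t_i=1,\qquad\sum_i t_ib_i=a
\]
has at most one solution. The distribution exists exactly when there is a solution and it is nonnegative.
\end{proof}

\end{document}
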